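\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mc}{\mathcal}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\exend}{\hfill $\Diamond$}

\begin{document}

\title[Ghost measures: geometric rigidity]{Ghost measures of regular sequences:\\ geometric rigidity and Cobham's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the singular continuous part of a ghost measure determines the base of the underlying regular sequence up to multiplicative dependence, and that it does so through its metric structure alone. If the bases are independent, no bi-Lipschitz map sends any portion of this part to a measure that is absolutely continuous with respect to a ghost measure in the other base. No positivity, irreducibility or separation hypothesis is placed on the matrices. More generally, we determine all exponents of bi-H\"older maps that can relate two bases. For sequences with invertible matrices, such as those of Stern and Zaremba, a relation by such a map implies a relation by a rational affine map. As a consequence, we obtain a quasi-isometric form of Cobham's theorem: automatic sets in independent bases are quasi-isometric only if they are finite or syndetic.
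\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\geqslant 2$. Following Allouche and Shallit \cite{AS}, a real sequence $f$ is \emph{$k$-regular} if there are $d\times d$ \emph{digit matrices} ${\bf A}_0,\ldots,{\bf A}_{k-1}$ and vectors ${\bf u},{\bf v}$ with
\[
f(n)={\bf u}^T{\bf A}_{(n)_k}{\bf v},
\]
where ${\bf A}_{(n)_k}$ is the product of the digit matrices along the base-$k$ expansion of $n$, most significant digit first. For nonnegative $f$, put
\[
\Sigma_f(N):=\sum_{k^N\leqslant n<k^{N+1}}f(n)\quad\mbox{and}\quad
\mu_N:=\frac1{\Sigma_f(N)}\sum_{k^N\leqslant n<k^{N+1}}f(n)\,\delta_{(n-k^N)/(k^N(k-1))},
\]
the latter whenever $\Sigma_f(N)\neq0$. The weak accumulation points of the $\mu_N$ are the \emph{ghost measures} of $f$. We take them on $[0,1]$ rather than on the torus, which affects only the atom at the endpoints.

These measures go back to the study of Stern's sequence by Baake and Coons \cite{BC}. Their general theory is due to Coons, Evans and Ma\~nibo \cite{CEM} and to Coons, Evans, Gohlke and Ma\~nibo \cite{CEGM}, who give criteria for the presence of each term in the decomposition $\mu=\mu_{\rm pp}+\mu_{\rm sc}+\mu_{\rm ac}$. Here, we ask what these terms reveal about the sequence, and in particular about its base. Lebesgue measure and rational point masses are ghost measures in every base, so the question concerns $\mu_{\rm sc}$.

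The model for such questions is Cobham's theorem \cite{C}: a set of integers that is automatic in two multiplicatively independent bases is eventually periodic. There are versions for regular sequences \cite{B}, for compact sets \cite{AB}, and for sequences that agree outside a set of density zero \cite{BK,K}. Its counterpart for invariant measures is the theorem of Rudolph \cite{R} and Johnson \cite{Jo}. All of these compare two objects in the same coordinates. Hochman \cite{H} showed that ergodic $\times k$- and $\times\ell$-invariant measures of dimension strictly between $0$ and $1$ remain mutually singular after any $C^2$ change of coordinates; see also \cite{HS}. He notes that it is not known whether rigidity of this kind holds under Lipschitz hypotheses. Lipschitz obstructions are known for dust-like self-similar sets with their Hausdorff measures, and for certain related sets, from the work of Cooper and Pignataro \cite{CP}, Falconer and Marsh \cite{FM}, and others \cite{FaM,LM,JWX}. Those arguments rely on gaps and on uniformly spread mass. A ghost measure need have neither.

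For $\gamma>0$, we call a map $\varphi\colon E\to\R$ on a Borel set $E\subset\R$ \emph{$\gamma$-bi-H\"older} if, for some $L\geqslant1$ and all $x,y\in E$,
\[
L^{-1}|x-y|^\gamma\leqslant|\varphi(x)-\varphi(y)|\leqslant L|x-y|^\gamma .
\]
The map need not be monotone, and $E$ need not contain an open piece of any support. We say that $\varphi$ \emph{relates} a measure $\sigma$ to a measure $\sigma'$ if $\varphi_*(\sigma|_E)$ and $\sigma'$ are not mutually singular. After preparations in Sections~\ref{sec:basic} and~\ref{sec:zoom}, we prove our main result in Sections~\ref{sec:full} and~\ref{sec:porous}.

\begin{theorem}\label{thm:main}
Let $\mu$ and $\mu'$ be ghost measures of a nonnegative $k$-regular and a nonnegative $\ell$-regular sequence. If a $\gamma$-bi-H\"older map relates $\mu_{\rm sc}$ to $\mu'$, then
\[
\gamma\,\frac{\log k}{\log\ell}\in\Q .
\]
Conversely, every $\gamma>0$ with this property occurs for some such pair of measures.
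\end{theorem}

\noindent Taking $\gamma=1$ gives a Lipschitz form of Cobham's theorem.

\begin{corollary}\label{cor:lip}
If $k$ and $\ell$ are multiplicatively independent, then $\varphi_*(\mu_{\rm sc}|_E)\perp\mu'$ for every bi-Lipschitz map $\varphi\colon E\to\R$.
\end{corollary}

\noindent Dimension does not explain this. Already with $1\times1$ digit matrices, every base has fully supported ghost measures of every dimension in $(0,1)$. Note also that the matrices may have entries of both signs, and that the nondegeneracy condition of \cite{CEGM} is not required.

When the digit matrices are invertible, we obtain a rigidity statement that also has content for dependent bases.

\begin{theorem}\label{thm:affine}
In Theorem~\ref{thm:main}, suppose that the first sequence has a representation with invertible digit matrices. If a $\gamma$-bi-H\"older map relates $\mu_{\rm sc}$ to $\mu'$, then $\gamma=1$, and some map $x\mapsto ax+b$ with $a,b\in\Q$, $a\neq0$, relates $\mu_{\rm sc}$ to $\mu'$.
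\end{theorem}

\noindent This applies to the singular continuous ghost measures of the Stern sequence \cite{BC} and of the Zaremba sequences \cite{CEGrM}.

In Section~\ref{sec:sets}, we pass from measures to sets. A compact set $X\subset[0,1]$ is \emph{$k$-automatic} if there are only finitely many sets $(k^nX-i)\cap[0,1]$ with $n\geqslant0$ and $0\leqslant i<k^n$. Adamczewski and Bell \cite{AB} proved that a compact set which is automatic in two independent bases is a finite union of intervals. Their hypothesis of equality can be weakened as follows.

\begin{theorem}\label{thm:compact}
Let $k$ and $\ell$ be multiplicatively independent. If a $k$-automatic compact set is bi-Lipschitz equivalent to an $\ell$-automatic compact set, then it is a finite union of intervals and points.
\end{theorem}

Finally, we return to the integers. Two sets $S,S'\subset\R$ are \emph{quasi-isometric} if there are $L\geqslant 1$ and a map $\Phi\colon S\to S'$ with $L$-dense image such that
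\[
L^{-1}|x-y|-L\leqslant|\Phi(x)-\Phi(y)|\leqslant L|x-y|+L\qquad(x,y\in S).
\]
An infinite subset of $\N_0$ is \emph{syndetic} if its gaps are bounded.

\begin{theorem}\label{thm:qi}
Let $k$ and $\ell$ be multiplicatively independent. A nonempty $k$-automatic subset of $\N_0$ and a nonempty $\ell$-automatic subset of $\N_0$ are quasi-isometric if and only if both are finite or both are syndetic.
\end{theorem}

The proof of Theorem~\ref{thm:main} begins by magnifying until the map preserves mass exactly. This follows the idea of micromeasures in \cite{F,H} and of measure linearity in \cite{CP}. The limit is then either fully supported or uniformly porous. In the first case, differentiation produces an affine map, and we show that there are very few of these. In the second case, we attach to each measure a quadratic companion, which records scale as well as mass, and arrange that it is preserved too. A pumping argument then turns these two conservation laws into an identity $k^{\gamma g}=\ell^h$.

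\section{Basic properties}\label{sec:basic}

Let $s$ be a finite signed measure on $\{0,\ldots,k-1\}^{\N}$, with total variation norm $\|s\|$. For a word $w$, the \emph{section} $s_w$ is the measure $B\mapsto s(wB)$, and $s(w)$ is the mass of the cylinder of $w$. We write $V(s)$ for the span of all sections of $s$. The shift acts on measures by $Ts=\sum_{a}s_a$, the sum being over all digits.

\begin{definition}
The measure $s$ is \emph{$k$-regular} if $\dim V(s)<\infty$. A measure on $\R$ is \emph{$k$-regular} if it is a finite sum of rational affine images of positive $k$-regular measures, each projected to $[0,1]$ by the base-$k$ expansion.
\end{definition}

Affine maps are always taken to be invertible, and measures without atoms are identified with their projections. We will prove the first assertion of Theorem~\ref{thm:main} for all regular measures on $\R$. This is enough, by the next lemma.

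\begin{lemma}\label{lem:ghost}
Every ghost measure $\mu$ of a nonnegative $k$-regular sequence is $k$-regular. If the digit matrices are invertible, then the maps $s\mapsto s_a$ are injective on $V(\sigma)$ for each of the measures $\sigma$ from which $\mu$ is built.
\end{lemma}

\begin{proof}
Let ${\bf A}=\sum_a{\bf A}_a$. If $m\geqslant1$ has $r+1$ digits, then $\mu_N$ gives the integers whose expansions begin with $(m)_k$ the mass ${\bf u}^T{\bf A}_{(m)_k}{\bf A}^{N-r}{\bf v}/\Sigma_f(N)$. Take a subsequence along which $\mu_N\to\mu$ and all of these masses converge. For each $m$, the numbers
\begin{equation}\label{eq:limit}
\sigma^m(w)=\lim_N\frac{{\bf u}^T{\bf A}_{(m)_k}{\bf A}_w{\bf A}^{N-r-|w|}{\bf v}}{\Sigma_f(N)}
\end{equation}
define a positive measure, and $(\sigma^m)_a=\sigma^{km+a}$. Moreover, $\mu$ is the sum over $1\leqslant m<k$ of the images of $\sigma^m$ under $x\mapsto(m-1+x)/(k-1)$.

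Remove all factors $X$ from the minimal polynomial of ${\bf A}$, and call the result $p(X)$. Then $X$ is invertible in $\mc R=\R[X]/(p)$, and ${\bf A}^dp({\bf A})=0$. Hence, there is a linear map $\pi$ on $\mc R$ with $\pi(X^j)={\bf A}^j$ for all $j\geqslant d$. For fixed $w$ and large $N$, the quotient in \eqref{eq:limit} is thus a linear function of the tensor ${\bf u}^T{\bf A}_{(m)_k}\otimes X^{-r}$. Let $H$ be the span of these tensors. It follows that the span of the $\sigma^m$ is a linear image of $H$, so its dimension is at most $d^2$.

The map $s\mapsto s_a$ is induced by right multiplication with ${\bf A}_a\otimes X^{-1}$ on $H$. If ${\bf A}_a$ is invertible, this multiplication is bijective on $H$. The induced map is then surjective, and therefore injective.
\end{proof}

Next, we reduce to ergodic measures. The convergence of Ces\`aro means used below appears in Faigle and Sch\"onhuth \cite{FS}. By $w\nu$, we denote the image of $\nu$ under $x\mapsto wx$.

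\begin{lemma}\label{lem:ergodic}
Let $\sigma\neq0$ be positive and $k$-regular. There are finitely many ergodic shift-invariant probability measures $\nu_i\in V(\sigma)$ such that $\sigma\ll\sum_{i,w}w\nu_i$.
\end{lemma}

\begin{proof}
The operator $T$ has norm at most one on the finite-dimensional space $V(\sigma)$. So, the Ces\`aro means of $T^n\sigma$ converge in norm to an invariant measure $\bar\sigma\in V(\sigma)$. Suppose that $G$ is null for every $w\bar\sigma$. Then, the union $B$ of all shifts of $G$ is $\bar\sigma$-null. As $\sigma(G)\leqslant(T^n\sigma)(B)$ for all $n$, averaging gives $\sigma(G)=0$.

Now, let $B$ be an invariant set, and let $\chi$ be a function of the first $n$ digits within $\varepsilon$ of $1_B$ in $L^1(\bar\sigma)$. The measure $T^n(\chi\bar\sigma)=\sum_{|w|=n}\chi(w)\bar\sigma_w$ lies in $V(\sigma)$ and is within $\varepsilon$ of $T^n(1_B\bar\sigma)=1_B\bar\sigma$. Thus, $1_B\bar\sigma\in V(\sigma)$. Disjoint invariant sets of positive measure give linearly independent vectors. Hence, $\bar\sigma$ has finitely many ergodic components, all in $V(\sigma)$.
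\end{proof}

Each $\nu_i$ is $k$-regular. Being ergodic, it is carried by a periodic orbit, equal to Lebesgue measure, or singular continuous.

For the rest of this section, $\nu$ is an ergodic $k$-regular probability measure without atoms, and $V=V(\nu)$. Let $V^+$ be the cone of positive measures in $V$, and let $\Omega\subset V^+$ be the compact set of probability measures. Part (ii) below is of the same kind as the Gibbs estimates in \cite{FK}.

\begin{lemma}\label{lem:bounds}
There are constants $C,\tau>0$ and a bilinear form $Q$ on $V$ such that
\begin{enumerate}
\item[(i)] $|s|\leqslant C\|s\|\,\nu$ for all $s\in V$,
\item[(ii)] $\sum_{|w|=n}s(w)^2\asymp k^{-\tau n}\|s\|^2$ for all $s\in V^+$ and $n\geqslant0$, and
\item[(iii)] $Q(s,s)\asymp\|s\|^2$ and $\sum_aQ(s_a,s_a)=k^{-\tau}Q(s,s)$ for all $s\in V^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Invariance gives $\nu_w\leqslant\nu$, and $V$ has a basis of such sections. This proves (i).

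Write $Z_n(s)$ for the sum in (ii), and let $s\in\Omega$. By (i), $Z_n(s)\leqslant C^2Z_n(\nu)$. The Ces\`aro means of $T^js$ converge, uniformly on $\Omega$, to an invariant probability measure that is absolutely continuous with respect to $\nu$. By ergodicity, this is $\nu$. So, by (i), there is an $N$, independent of $s$, with
\[
\nu\leqslant\frac2N\sum_{j<N}\sum_{|u|=j}s_u .
\]
The Cauchy--Schwarz inequality gives $Z_n(\nu)\leqslant C'\sum_{j<N}Z_{n+j}(s)\leqslant C'NZ_n(s)$. Hence, $Z_n(s)\asymp Z_n(\nu)$ on $\Omega$. In particular,
\[
Z_{n+m}(\nu)=\sum_{|w|=n}Z_m(\nu_w)\asymp Z_n(\nu)Z_m(\nu).
\]
Fekete's lemma, applied in both directions, yields $Z_n(\nu)\asymp k^{-\tau n}$ for some $\tau$. Since $\nu$ has no atoms, $Z_n(\nu)\to0$, so $\tau>0$.

The forms $Q_n(s,t)=k^{\tau n}\sum_{|w|=n}s(w)t(w)$ are uniformly bounded by (i) and (ii), and they satisfy $\sum_aQ_n(s_a,t_a)=k^{-\tau}Q_{n+1}(s,t)$. Any limit point $Q$ of their Ces\`aro means satisfies (iii).
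\end{proof}

\begin{definition}
The \emph{companion} of $s\in V^+$ is the measure $s^\sharp$ given by
\begin{equation}\label{eq:companion}
s^\sharp(w):=k^{\tau|w|}Q(s_w,s_w)\asymp k^{\tau|w|}s(w)^2 .
\end{equation}
\end{definition}

By Lemma~\ref{lem:bounds}(iii), this is indeed a measure. It has the same support as $s$, depends weakly continuously on $s$, and satisfies $(s^\sharp)_u=k^{\tau|u|}(s_u)^\sharp$.

Call a positive measure $\sigma$ \emph{diffuse} if there are $M\in\N$ and $\vartheta<1$ such that $\sigma(uw)\leqslant\vartheta\sigma(u)$ for all words $u$ and all words $w$ of length $M$. A diffuse measure has no atoms.

\begin{lemma}\label{lem:diffuse}
For every $s\in V^+$, both $s$ and $s^\sharp$ are diffuse.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bounds}(i), there is an $M$ such that
\begin{equation}\label{eq:third}
s(w)\leqslant1/3\qquad(s\in\Omega,\ |w|=M).
\end{equation}
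For such $s$ and $w$, the other words of length $M$ carry $s$-mass at least $2/3$. By \eqref{eq:companion}, they carry a proportion of $s^\sharp$ that is bounded below. Now, apply these two facts to the normalised sections of the given measure.
\end{proof}

\section{Magnification}\label{sec:zoom}

Suppose that $\mu$ is $k$-regular, $\mu'$ is $\ell$-regular, and a $\gamma$-bi-H\"older map relates $\mu_{\rm sc}$ to $\mu'$. By Lemma~\ref{lem:ergodic}, each of $\mu_{\rm sc}$ and $\mu'$ is absolutely continuous with respect to a countable sum of affine images of ergodic regular measures. For $\mu_{\rm sc}$, only singular continuous terms are needed. The map must relate one term of the first sum to one term of the second. After composing with affine maps and shrinking the domain, we arrive at the following setting, which remains in force until Theorem~\ref{thm:main} is proved.

\begin{quote}
The measure $\nu$ is ergodic, $k$-regular and singular continuous, and $\nu'$ is ergodic and $\ell$-regular. The map $\varphi\colon E\to(0,1)$ is $\gamma$-bi-H\"older, with $E\subset[0,1]$, $\nu(E)>0$ and $\varphi_*(\nu|_E)\ll\nu'$.
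\end{quote}

Since $\varphi$ is injective, $\nu'$ is not carried by a periodic orbit, so it has no atoms. If $\gamma=1$, then $\varphi$ preserves Lebesgue null sets, so $\nu'$ is singular. We write $V',\Omega',\tau'$ for the objects of Section~\ref{sec:basic} that belong to $\nu'$.

A \emph{$k$-adic cell} of level $n\geqslant0$ is an interval $[ik^{-n},(i+1)k^{-n}]$ with $i\in\Z$. The letter $I$ always denotes a $k$-adic cell and $J$ an $\ell$-adic one. Let $R_I$ be the increasing affine map from $I$ onto $[0,1]$, and put $\sigma_I=(R_I)_*(\sigma|_I)$. For $I\subset[0,1]$, this is a section of $\sigma$.

The two grids are not aligned, so we first have to pair their cells. Let $\sigma$ be a diffuse measure on $[0,1]$, let $\psi\colon F\to\R$ be $\gamma$-bi-H\"older on a Borel set $F\subset[0,1]$, and put $\sigma'=\psi_*(\sigma|_F)$. We call $J$ a \emph{$c$-partner} of $I$ if
\[
c|I|^\gamma\leqslant|J|\leqslant|I|^\gamma,\qquad\psi^{-1}(J)\subset I,\qquad\sigma'(J)\geqslant c\,\sigma(I)>0 .
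\]

\begin{lemma}\label{lem:partner}
If $\sigma(F)>0$, there is a $c>0$ with the following properties.
\begin{enumerate}
\item[(i)] Every cell $I$ with $\sigma(I\setminus F)=0<\sigma(I)$ has a $c$-partner.
\item[(ii)] For all $x$ in a subset of $F$ of positive $\sigma$-measure, infinitely many cells containing $x$ have a $c$-partner containing $\psi(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. As $\sigma$ is diffuse, there is a $\delta\in(0,1)$ such that, in every cell $I$, the points within $\delta|I|$ of an endpoint have mass at most $\varepsilon\sigma(I)$. Let $I^-$ be the rest of $I$. Consider the $\ell$-adic cells of the largest length not exceeding $(\delta|I|)^\gamma/L$, where $L$ is the constant of $\psi$. If such a cell meets $\psi(I^-\cap F)$, its preimage lies in $I$.

The set $\psi(I\cap F)$ has diameter at most $L|I|^\gamma$, so it meets at most $K$ of these cells, with $K$ independent of $I$. Those with $\sigma'(J)<c\,\sigma(I)$ account for a mass of at most $Kc\,\sigma(I)$. Thus, for small $c$, the points of $I\cap F$ that are not mapped into a $c$-partner of $I$ have mass at most $2\varepsilon\sigma(I)$.

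Take $\varepsilon=\sigma(F)/(4\|\sigma\|)\leqslant1/4$. Then (i) follows. At each level, the points of $F$ that are mapped into a partner of their cell have mass at least $\sigma(F)/2$. The limit superior of these sets gives (ii).
\end{proof}

\begin{definition}
A \emph{match} is a pair $(s,\psi)$, where $s\in\Omega$ and $\psi\colon\supp s\to\R$ is $\gamma$-bi-H\"older, such that $t=(\psi_*s)|_{[0,1]}$ is a nonzero element of $V'$. We call $t$ the \emph{image} of the match.
\end{definition}

\begin{lemma}\label{lem:zoom}
Let $\sigma\in V^+$, let $\psi,F,\sigma'$ be as above, and let $J_j$ be a $c$-partner of $I_j$ for each $j\in\N$. Put
\[
s_j=\frac{\sigma_{I_j}}{\sigma(I_j)},\qquad t_j=\frac{\sigma'_{J_j}}{\sigma(I_j)},\qquad\psi_j=R_{J_j}\circ\psi\circ R_{I_j}^{-1}.
\]
Assume that $\sigma(I_j\setminus F)/\sigma(I_j)\to0$ and that the distance in norm from $t_j$ to $V'$ tends to $0$. Then, along a subsequence, $s_j\to s$ and $t_j\to t$ in norm, and suitable extensions of the $\psi_j$ to $[0,1]$ converge uniformly to a map $\psi_\infty$. The pair $(s,\psi_\infty|_{\supp s})$ is a match with image $t$.
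\end{lemma}

\begin{proof}
The map $\psi_j$ is $\gamma$-bi-H\"older with constant $L/c$ on $F_j=R_{I_j}(I_j\cap F)$, and it takes some value in $[0,1]$. Extend it to $[0,1]$ as a H\"older map with exponent $\min(\gamma,1)$ and the same constant. We have $s_j\in\Omega$ and $c\leqslant\|t_j\|\leqslant1$. Compactness and the Arzel\`a--Ascoli theorem now give the limits, with $0\neq t\in V'$.

Since $s_j(F_j)\to1$, every point of $\supp s$ is a limit of points $x_j\in F_j$. So, $\psi_\infty$ is $\gamma$-bi-H\"older on $\supp s$. The condition $\psi^{-1}(J_j)\subset I_j$ shows that $(\psi_j)_*(s_j|_{F_j})=t_j$ on $[0,1]$. Taking weak limits gives $(\psi_\infty)_*s=t$ on $(0,1)$, and neither measure has atoms.
\end{proof}

We will repeatedly use the following special case. Let $(s,\psi)$ be a match with image $t$, and let $I$ be a cell of positive mass with $\psi(I\cap\supp s)\subset(0,1)$. Such cells exist, and we call them \emph{inner}. Subcells of positive mass of an inner cell are inner. With $\sigma=s$ and $F=\supp s$, every inner cell has a $c$-partner $J$. This lies in $[0,1]$, so $\sigma'_J=t_J\in V'$. Hence, Lemma~\ref{lem:zoom} applies to every sequence of inner cells.

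Call a closed set $\Omega_0\subset\Omega$ \emph{stable} if it contains $s_w/s(w)$ whenever $s\in\Omega_0$ and $s(w)>0$.

\begin{proposition}\label{prop:dichotomy}
There is a nonempty stable set $\Omega_0$, each element of which belongs to a match, such that one of the following holds.
\begin{enumerate}
\item[(i)] Some $s\in\Omega_0$ has support $[0,1]$.
\item[(ii)] There is an $N$ such that every $s\in\Omega_0$ vanishes on some cell of level $N$ in $[0,1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first produce one match. Write $\sigma'=\varphi_*(\nu|_E)=\omega\nu'$. By the martingale convergence theorem, $\nu$-almost every $x\in E$ has the following properties, with $y=\varphi(x)$. We have $\omega(y)>0$, and
\[
\nu(I\setminus E)=o(\nu(I)),\qquad\int_J|\omega-\omega(y)|\,d\nu'=o(\nu'(J)),
\]
as $I\ni x$ and $J\ni y$ shrink. Choose such an $x$ for which Lemma~\ref{lem:partner}(ii) holds. For the resulting pairs of cells,
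\[
\|\sigma'_J-\omega(y)\nu'_J\|=o(\nu'(J))=o(\sigma'(J))=o(\nu(I)).
\]
So, Lemma~\ref{lem:zoom} gives a match $(s_0,\psi_0)$.

The closure of the set of normalised sections of $s_0$ on inner cells is stable. By Lemma~\ref{lem:zoom}, each of its elements belongs to a match. By Zorn's lemma, it contains a minimal nonempty stable set $\Omega_0$.

Suppose that (i) fails. Then, $\Omega_0$ is covered by the countably many closed sets $\{s:s(w)=0\}$. By Baire's theorem, one of them contains a nonempty relatively open set $O\subset\Omega_0$. The elements of $\Omega_0$ that have no normalised section in $O$ form a stable set disjoint from $O$. By minimality, this set is empty. By compactness, every $s\in\Omega_0$ then has a normalised section in $O$ at a word of bounded length. This gives (ii).
\end{proof}

\section{Rigidity of fully supported measures}\label{sec:full}

In this section, we treat the first alternative of Proposition~\ref{prop:dichotomy}. The key point is that affine matches are isolated.

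\begin{lemma}\label{lem:finite}
Let $\gamma=1$ and $c>0$. Only finitely many affine maps $\alpha$ with $c\leqslant|\alpha'|\leqslant1/c$ occur in a match whose image has mass at least $c$.
\end{lemma}

\begin{proof}
Assume otherwise. These maps have bounded coefficients. So, there are matches $(s_j,\alpha_j)$ with images $t_j$ such that $\alpha_j\to\alpha$, $\alpha_j\neq\alpha$, $s_j\to s$ and $t_j\to t\neq0$. Put $\sigma=\alpha_*s$ and $\beta_j=\alpha_j\circ\alpha^{-1}$. Then, $\sigma=t$ on $[0,1]$, the maps $\beta_j\neq{\rm id}$ tend to the identity, and
\begin{equation}\label{eq:almost}
\big\|\big((\beta_j)_*\sigma-\sigma\big)|_{[0,1]}\big\|\leqslant\|s-s_j\|+\|t_j-t\|\longrightarrow0 .
\end{equation}
We show that the singular measure $t$ cannot be almost invariant in this way.

Fix two disjoint $\ell$-adic cells in $(0,1)$ of positive $t$-mass. The function $\beta_j(x)-x$ is affine and not identically zero. So, on one of the two cells, say $B$, we have
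\[
0<d_j\leqslant|\beta_j(x)-x|\leqslant Dd_j ,
\]
where $d_j\to0$ and $D$ depends only on the distance between the cells. Passing to a subsequence, we may assume that $B$ does not depend on $j$.

Let $\varepsilon>0$. Since $\nu'$ is singular, Lemma~\ref{lem:bounds}(i) provides an $M$ and a family of at most $\varepsilon\ell^M$ cells of level $M$ that carry at least half the mass of every element of $\Omega'$. For large $j$, choose $m$ with
\[
\ell^{-m-M}<d_j\leqslant\ell^{-m-M+1}.
\]
Place a scaled copy of this family in each cell of level $m$ in $B$, and let $G_j$ be the union of all these copies. Then, $\sigma(G_j)\geqslant t(B)/2$.

Let $K=\ell^M$ and $x\in\R$. For large $j$, the sequence $\beta_j(x),\ldots,\beta_j^K(x)$ is monotone. Its terms in $B$ are at least $d_j$ apart, so no cell of level $m+M$ contains two of them. They also lie in an interval of length at most $KDd_j\leqslant D\ell^{1-m}$, which meets at most $D\ell+2$ cells of level $m$. So, at most $\varepsilon(D\ell+2)K$ terms lie in $G_j$. Integrating over $x$ gives
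\[
\frac1K\sum_{i=1}^K\big((\beta_j^i)_*\sigma\big)(G_j)\leqslant\varepsilon(D\ell+2).
\]
On the other hand, $\beta_j^{-i}(B)\subset[0,1]$ for $0\leqslant i\leqslant K$ and large $j$. So, by \eqref{eq:almost}, each summand is $\sigma(G_j)+o(1)$. This yields $t(B)/2\leqslant\varepsilon(D\ell+2)$, which is false for small $\varepsilon$.
\end{proof}

\begin{proposition}\label{prop:full}
Suppose that there is a match $(s,\psi)$ with $\supp s=[0,1]$. Then $\gamma=1$, the bases $k$ and $\ell$ are multiplicatively dependent, and there is a match whose map is affine with rational coefficients.
\end{proposition}

\begin{proof}
The map $\psi$ is continuous and injective on $[0,1]$. So, it is monotone and has a finite derivative Lebesgue almost everywhere. This excludes $\gamma<1$, while $\gamma>1$ would make $\psi$ constant. Hence, $\gamma=1$.

Choose a point of differentiability $x\in(0,1)$ with $\psi(x)\in(0,1)$. All small cells containing $x$ are inner. Applying Lemma~\ref{lem:zoom} to them gives a match $(\tilde s,\alpha)$ with $\alpha(z)=az+b$ and $a\neq0$.

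For each inner cell $I=[i,i+1]k^{-n}$ of the new match, choose a $c$-partner $J=[j,j+1]\ell^{-m}$. The map
\[
R_J\circ\alpha\circ R_I^{-1}\colon\ z\longmapsto ak^{-n}\ell^m(z+i)+\ell^mb-j
\]
forms a match with $\tilde s_I/\tilde s(I)$ whose image has mass at least $c$. The modulus of its slope lies between $|a|$ and $|a|/c$. By Lemma~\ref{lem:finite}, only finitely many maps arise in this way.

The number of inner cells of level $n$ tends to infinity, as $\tilde s$ has no atoms. So, two distinct cells of the same level give the same map. They have the same $m$, and comparing constant terms shows that $a\in\Q$. Likewise, two cells of levels $n\neq n'$ give the same map. Comparing slopes gives $k^{n-n'}=\ell^{m-m'}$. Thus, the bases are dependent and $m\neq m'$. Comparing constant terms then gives $(\ell^m-\ell^{m'})b\in\Q$, so $b\in\Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
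By Lemmas~\ref{lem:ghost} and~\ref{lem:ergodic}, the maps $s\mapsto s_a$ are injective on $V$. So, every element of $\Omega$ has full support. By Propositions~\ref{prop:dichotomy} and~\ref{prop:full}, $\gamma=1$ and there is a match $(s,\alpha)$ with $\alpha$ rational affine. Let $t$ be its image.

The measure $s$ is a linear combination of sections of one of the measures from which $\mu$ is built, and it is singular continuous. So, it is absolutely continuous with respect to a finite sum of rational affine images of $\mu_{\rm sc}$. In the same way, $t$ is absolutely continuous with respect to a finite sum of rational affine images of $\mu'$. As $0\neq t\leqslant\alpha_*s$, some rational affine map relates $\mu_{\rm sc}$ to $\mu'$.
\end{proof}

\section{Rigidity of porous measures}\label{sec:porous}

We now assume the second alternative of Proposition~\ref{prop:dichotomy}. For $s\in\Omega_0$, every cell of positive mass contains a null cell. So, $\supp s$ is totally disconnected.

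\begin{proposition}\label{prop:companion}
We have $\tau=\gamma\tau'$. Moreover, there are a match $(s,\psi)$ with $s\in\Omega_0$ and image $t$, and a constant $\kappa>0$, such that
\begin{equation}\label{eq:two}
\psi_*s=t\quad\mbox{and}\quad\psi_*s^\sharp=\kappa\,t^\sharp\qquad\mbox{on }(0,1).
\end{equation}
\end{proposition}

\begin{proof}
Start with any match $(s,\psi)$ with $s\in\Omega_0$, and let $t$ be its image. Let $K\neq\varnothing$ be compact and open in $\supp s$, with $\psi(K)\subset(0,1)$. Then, $\psi(K)$ is compact and open in $\supp t$.

For small $r$, choose $n$ with $k^{-n}\leqslant r<k^{1-n}$. The cells of level $n$ that meet $K$ miss the rest of the support. Summing over these cells and using \eqref{eq:companion}, we get
\[
(s\times s)\{(x,y)\in K^2:|x-y|\leqslant r\}\asymp\sum_Is(I)^2\asymp r^\tau s^\sharp(K),
\]
with constants independent of $K$. The same estimate holds for $t$ and $\psi(K)$. Since $\psi$ is $\gamma$-bi-H\"older and carries $s|_K$ to $t|_{\psi(K)}$, it follows that
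\[
r^\tau s^\sharp(K)\asymp r^{\gamma\tau'}t^\sharp(\psi(K))
\]
for all small $r$. So, $\tau=\gamma\tau'$ and $s^\sharp(K)\asymp t^\sharp(\psi(K))$. Every relatively open subset of $(0,1)\cap\supp t$ is a countable disjoint union of sets $\psi(K)$. By outer regularity, $\psi_*s^\sharp=\omega t^\sharp$ on $[0,1]$, with $\omega\asymp1$.

Apply Lemma~\ref{lem:partner}(ii) to the diffuse measure $s^\sharp$ and the set $F=\psi^{-1}([0,1])$. This gives a point $y\in(0,1)$ and shrinking cells $I_j$ with partners $J_j\ni y$ with respect to $s^\sharp$. By the martingale convergence theorem, $y$ can be chosen so that
\begin{equation}\label{eq:density}
\int_{J_j}|\omega-\omega(y)|\,dt^\sharp=o(t^\sharp(J_j)).
\end{equation}
Put $\kappa_j=|I_j|^\tau|J_j|^{-\tau'}$, so that $\kappa_j\asymp1$. By \eqref{eq:companion},
\[
\frac{t(J_j)^2}{s(I_j)^2}\asymp\frac{t^\sharp(J_j)}{s^\sharp(I_j)}\asymp1 .
\]
Hence, $J_j$ is also a $c'$-partner of $I_j$ with respect to $s$ and $F=\supp s$, for a fixed $c'>0$. Lemma~\ref{lem:zoom} gives a new match $(\tilde s,\tilde\psi)$ with $\tilde s\in\Omega_0$ and image $\tilde t$. In the notation of that lemma,
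\[
(\psi_j)_*s_j^\sharp=\kappa_j\,(\omega\circ R_{J_j}^{-1})\,t_j^\sharp\qquad\mbox{on }[0,1].
\]
Pass to a subsequence on which $\kappa_j\omega(y)$ converges to some $\kappa>0$. By \eqref{eq:density} and the weak continuity of the companion, $\tilde\psi_*\tilde s^\sharp=\kappa\tilde t^\sharp$ on $(0,1)$.
\end{proof}

The next lemma is a pumping lemma for linear relations. It is close in spirit to Jacob's factorisation theorem \cite{Ja} and to the linear hulls of Bell and Smertnig \cite{BS}.

\begin{lemma}\label{lem:pump}
Let $(z_n)$ be a sequence in a finite-dimensional vector space. Suppose that, for each $g\geqslant1$, there is a finite set $\mc M_g$ of linear maps with $z_{n+g}\in\mc M_gz_n$ for all $n$. Let $S_0$ be a set of indices of positive upper density. Then, there are $g\geqslant1$, ${\bf M}\in\mc M_g$ and a nonempty set $S\subset S_0$ such that $Z=\operatorname{span}\{z_n:n\in S\}$ satisfies ${\bf M}Z=Z$.
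\end{lemma}

\begin{proof}
Among the subsets of $S_0$ of positive upper density, choose $S$ with $\dim Z$ minimal. The elements of $S$ that are followed by a gap longer than $G$ have upper density at most $1/G$. So, there are $g$ and ${\bf M}\in\mc M_g$ for which
\[
S_1=\{n\in S:n+g\in S,\ z_{n+g}={\bf M}z_n\}
\]
has positive upper density. By minimality, the vectors indexed by $S_1$ span $Z$, and so do those indexed by $S_1+g$. Thus, ${\bf M}Z=Z$.
\end{proof}

\begin{proposition}\label{prop:porous}
There are positive integers $g,h$ with $k^{\gamma g}=\ell^h$.
\end{proposition}

\begin{proof}
Take a match satisfying \eqref{eq:two}, and let $L$ be the constant of $\psi$. Choose an irrational $x\in\supp s$ such that $y=\psi(x)\in(0,1)$ is irrational. Let $I_n$ be the cell of level $n$ containing $x$, so that $s(I_n)>0$. Let $m(n)$ be the largest integer with $\ell^{-m(n)}\geqslant Lk^{-\gamma n}$. Let $W_n$ be the union of the cell of level $m(n)$ containing $y$ and its two neighbours. We consider only large $n$. The intervals $W_n$ are then nested, and
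\[
\psi(I_n\cap\supp s)\subset W_n\subset(0,1).
\]

We first find a relation of bounded complexity at each level. By \eqref{eq:third}, $I_n$ has at least three subcells of level $n+M$ with positive mass. By Proposition~\ref{prop:dichotomy}(ii), the first and the last of them each contain a null cell of level $n+D$, where $D=M+N$. Let $K_n$ be the union of the cells of level $n+D$ strictly between these two null cells. Then, $s(K_n)>0$, and $K_n\cap\supp s$ is at distance at least $k^{-n-D}$ from the rest of $\supp s$.

Its image is therefore at distance at least $L^{-1}k^{-\gamma(n+D)}$ from the rest of $\psi(\supp s)$. This distance exceeds $\ell^{-m(n)-D'}$ for a constant $D'$. Let $K_n'$ be the union of the cells of level $m(n)+D'$ in $W_n$ that meet $\psi(K_n\cap\supp s)$. Then, $\psi^{-1}(K_n')=K_n\cap\supp s$, and \eqref{eq:two} gives
\begin{equation}\label{eq:relations}
s(K_n)=t(K'_n)>0\quad\mbox{and}\quad s^\sharp(K_n)=\kappa\,t^\sharp(K'_n).
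\end{equation}
There are only finitely many possibilities for the relative positions of $K_n$ in $I_n$ and of $K_n'$ in $W_n$. Fix one that occurs for a set $S_0$ of indices of positive upper density.

Next, we express \eqref{eq:relations} linearly. Let $p_n=s_{I_n}\in V$, and let $q_n\in(V')^3$ consist of the sections of $t$ on the three cells of $W_n$. By \eqref{eq:companion}, there are linear functionals $a,a',b,b'$ such that, for $n\in S_0$, the relations \eqref{eq:relations} read
\begin{equation}\label{eq:linear}
a(p_n)=a'(q_n)\quad\mbox{and}\quad k^{\tau n}\,b(p_n\otimes p_n)=\ell^{\tau'm(n)}\,b'(q_n\otimes q_n).
\end{equation}
Here, $a(p)=\sum_up(u)$ and $b(p\otimes p)=k^{\tau D}\sum_uQ(p_u,p_u)$, where $u$ runs over a fixed set of words of length $D$. The functionals $a'$ and $b'$ have the same form, with $\kappa$ absorbed into $b'$. By Lemma~\ref{lem:bounds}(iii),
\begin{equation}\label{eq:square}
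b(p\otimes p)\asymp a(p)^2\quad\mbox{and}\quad b'(q\otimes q)\asymp a'(q)^2
\end{equation}
for all positive $p\in V$ and all triples $q$ of positive measures in $V'$. Set
\[
z_n=\big(p_n,\ q_n,\ k^{\tau n}p_n\otimes p_n,\ \ell^{\tau'm(n)}q_n\otimes q_n\big).
\]
Then, \eqref{eq:linear} says that the $z_n$ with $n\in S_0$ satisfy two fixed linear equations.

For $g\geqslant1$, we have $p_{n+g}={\bf P}p_n$ and $q_{n+g}={\bf P}'q_n$, where ${\bf P}$ and ${\bf P}'$ take sections and hence preserve positivity. With $h=m(n+g)-m(n)$, we get $z_{n+g}={\bf M}z_n$ for
\[
{\bf M}={\bf P}\oplus{\bf P}'\oplus k^{\tau g}({\bf P}\otimes{\bf P})\oplus\ell^{\tau'h}({\bf P}'\otimes{\bf P}').
\]
For fixed $g$, only finitely many triples $({\bf P},{\bf P}',h)$ occur. So, Lemma~\ref{lem:pump} provides such an ${\bf M}$, a set $S\subset S_0$ and a space $Z={\bf M}Z$. Both linear equations hold on $Z$.

Fix $n\in S$, and put $a_j=a({\bf P}^jp_n)$. The first equation, applied to ${\bf M}^jz_n\in Z$, gives $a_j=a'({\bf P}'^jq_n)$. The second equation, together with \eqref{eq:square}, then gives
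\[
k^{\tau gj}\,a_j^2\asymp\ell^{\tau'hj}\,a_j^2\qquad(j\geqslant0),
\]
with constants independent of $j$. Since ${\bf M}$ is invertible on $Z$, the vector $z_n$ lies in the span of $\{{\bf M}^jz_n:j\geqslant j_0\}$ for every $j_0$. As $a_0>0$, infinitely many $a_j$ are nonzero. It follows that $k^{\tau g}=\ell^{\tau'h}$. Since $\tau=\gamma\tau'>0$, we have $k^{\gamma g}=\ell^h$, and in particular $h>0$.
\end{proof}

\begin{remark}
The iterates ${\bf M}^jz_n$ need not describe the map $\psi$ near any point. The argument uses only that they consist of positive measures and satisfy the two linear equations. This is why no control over the supports is needed, even when matrix products vanish through cancellation. \exend
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion holds for all regular measures by Propositions~\ref{prop:dichotomy}, \ref{prop:full} and~\ref{prop:porous}. By Lemma~\ref{lem:ghost}, it holds for ghost measures.

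Conversely, suppose that $\gamma\log k/\log\ell\in\Q$. Choose powers $K=k^g\geqslant3$ and $K'=\ell^h\geqslant3$ with $K^\gamma=K'$. The indicator function of the integers whose base-$K$ digits are all $0$ or $1$ is $k$-automatic, and hence $k$-regular. Along the multiples $N$ of $g$, its approximants converge to an affine image of the distribution of $\sum_{n\geqslant1}\xi_nK^{-n}$, where the $\xi_n\in\{0,1\}$ are independent and fair. This distribution is singular continuous. The same holds for $K'$ and $\ell$. The map $\sum\xi_nK^{-n}\mapsto\sum\xi_n(K')^{-n}$ is $\gamma$-bi-H\"older and carries one distribution to the other.
\end{proof}

\section{Cobham's theorem up to quasi-isometry}\label{sec:sets}

Throughout this section, $k$ and $\ell$ are multiplicatively independent. For a compact set $X\subset[0,1]$ and a word $w$ of length $n$ and value $i$, put $X_w=(k^nX-i)\cap[0,1]$.

Let $X$ be $k$-automatic. Its boundary $\partial X$ is $k$-automatic, since $(\partial X)_w$ and $\partial(X_w)$ agree on $(0,1)$. A compact and relatively open subset $U\subset X$ is also $k$-automatic, since $U_w\in\{X_w,\varnothing\}$ for all long words $w$.

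\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Let $\varphi\colon X\to Y$ be a bi-Lipschitz bijection. It maps nondegenerate components to nondegenerate components, and endpoints to endpoints. So, it maps $\partial X$ onto $\partial Y$. It is enough to prove that $\partial X$ is finite. We therefore assume that $X$ and $Y$ are nowhere dense and infinite, and derive a contradiction.

Form the finite graph whose vertices are the nonempty sets $X_w$, with an edge labelled $a$ from $X_w$ to $X_{wa}$. The points of $X$ are the values of the infinite paths that start at $X$. For a strongly connected component $C$ containing an edge, let $X_C$ be the set of values of infinite paths in $C$. Let $\rho_C$ be the spectral radius of $C$, and put $\delta_C=\log_k\rho_C$. The set $X$ is covered by countably many rational affine copies of the sets $X_C$.

If $\rho_C=1$, then $C$ is a cycle and $X_C$ is a finite set of rationals. Suppose that $\rho_C>1$. Let ${\bf B}_a$ be the incidence matrix of the edges of $C$ labelled $a$, and let ${\bf x},{\bf y}$ be left and right Perron vectors of $\sum_a{\bf B}_a$ with ${\bf x}^T{\bf y}=1$. Then,
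\[
\nu_C(w)=\rho_C^{-|w|}\,{\bf x}^T{\bf B}_w{\bf y}
\]
defines a $k$-regular measure. A path is determined by its start and its label. So, $\nu_C(w)\asymp\rho_C^{-|w|}$ if $w$ labels a path in $C$, and $\nu_C(w)=0$ otherwise. Hence, $\nu_C$ is comparable to the Hausdorff measure $\mc H^{\delta_C}$ on $X_C$. Every vertex is reachable from $X$, so some rational affine image of $\nu_C$ gives positive mass to $X$.

It follows that $\delta:=\dim_HX=\max_C\delta_C$. We have $\delta<1$, since $\rho_C=k$ would force $X$ to contain an interval. The same description applies to $Y$, and $\dim_HY=\delta$.

Suppose that $\delta>0$. Let $\mu$ be a rational affine image of some $\nu_C$, with $\delta_C=\delta$ and $\mu(X)>0$. It is singular continuous. The measure $\varphi_*(\mu|_X)$ is nonzero and absolutely continuous with respect to $\mc H^\delta$. So, it charges one of the countably many copies of sets $Y_{C'}$ that cover $Y$, and necessarily $\delta_{C'}=\delta$. Thus, $\varphi$ relates $\mu$ to an $\ell$-regular measure. This contradicts Theorem~\ref{thm:main}, which was proved for all regular measures.

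Suppose that $\delta=0$. Then, $X$ and $Y$ consist of rational numbers. The set of accumulation points of $X$ is nonempty, countable and compact, so it has an isolated point $x$. As $x$ is rational and $X$ is automatic, the sets $k^n(X-x)\cap[-1,1]$ take finitely many values. Each determines the next, so they are eventually periodic in $n$. Hence, the number of points of $X$ in a small fixed neighbourhood of $x$ and at distance at least $r$ from $x$ is
\[
a\,\frac{\log(1/r)}{\log k}+O(1)\qquad(r\to0),
\]
for a positive rational $a$. The same holds for $Y$ at $\varphi(x)$, with $\ell$ and a positive rational $a'$. Since $\varphi$ is a bi-Lipschitz bijection, $a/\log k=a'/\log\ell$. This contradicts independence.
\end{proof}

To pass to sets of integers, we replace an automatic set by a self-similar model.

\begin{lemma}\label{lem:model}
Let $S\subset\N_0$ be nonempty and $k$-automatic. There are $p\geqslant1$ and a closed set $\widehat S\subset[0,\infty)$, at finite Hausdorff distance from $S$, such that $k^p\widehat S=\widehat S$ and $\widehat S\cap[0,1]$ is $k$-automatic.
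\end{lemma}

\begin{proof}
Take a deterministic automaton for $S$ that reads the most significant digit first and ignores leading zeros. Let $q(m)$ be the state reached on input $m$. Let $U_j$ be the set of states from which some word of length $j$ is accepted. As $U_j$ determines $U_{j+1}$, there is a $p\geqslant1$ with $U_{2p}=U_p$.

Let $G$ be the union of the intervals $[m,m+1]$ with $q(m)\in U_p$. The equality $U_{2p}=U_p$ shows that $k^{-p}G\subset G$, and that each of the intervals defining $G$ contains one of those defining $k^{-p}G$. So,
\[
\widehat S=\bigcap_{i\geqslant0}k^{-ip}G
\]
satisfies $k^p\widehat S=\widehat S$ and meets each interval defining $G$. Both $\widehat S$ and $k^{-p}S$ are within Hausdorff distance $1$ of $G$. Hence, $S$ is within distance $2k^p$ of $\widehat S$. Finally, $(k^n\widehat S-m)\cap(0,1)$ depends only on $q(m)$ and on $n$ modulo $p$.
\end{proof}

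\begin{proof}[Proof of Theorem~\ref{thm:qi}]
Any two nonempty finite sets are quasi-isometric, and so are any two syndetic sets. For the converse, let $S$ and $S'$ be quasi-isometric, where $S$ is $k$-automatic and $S'$ is $\ell$-automatic. They are both finite or both infinite. By symmetry, it suffices to exclude the case that $S$ is infinite and not syndetic.

Take models $\widehat S$ and $\widehat S'$ from Lemma~\ref{lem:model}, with exponents $p$ and $p'$, and a quasi-isometry $\Phi\colon\widehat S\to\widehat S'$. Choose powers $\lambda_j$ of $\ell^{p'}$ with $\lambda_j\asymp k^{jp}$. The maps $x\mapsto\lambda_j^{-1}\Phi(k^{jp}x)$ are quasi-isometries from $\widehat S$ to $\widehat S'$. Their multiplicative constants are bounded, their additive and density constants tend to zero, and their values at $0$ tend to $0$. By the Arzel\`a--Ascoli argument, a subsequence converges to a bi-Lipschitz bijection $\varphi\colon\widehat S\to\widehat S'$.

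The set $\widehat S$ is unbounded and different from $[0,\infty)$. By self-similarity, both its nonzero points and its gaps accumulate at $0$. Choose $r\in(0,1)\setminus\widehat S$. Then, $X=\widehat S\cap[0,r]$ is $k$-automatic and has infinitely many components. Its image $\varphi(X)$ is compact and open in $\widehat S'$. After scaling by a power of $\ell^{p'}$, this image is a compact and relatively open subset of $\widehat S'\cap[0,1]$, so it is $\ell$-automatic. This contradicts Theorem~\ref{thm:compact}.
\end{proof}

\begin{example}
The integers with an odd number of binary digits and the integers with an odd number of ternary digits both have positive lower density. Each set is a union of intervals whose lengths and gaps grow geometrically. By Theorem~\ref{thm:qi}, they are not quasi-isometric. \exend
\end{example}

\section{Concluding remarks}

The finite dimension of the space of sections is used throughout, most directly in Lemma~\ref{lem:finite} and Proposition~\ref{prop:porous}. We make no claim about bi-Lipschitz maps between arbitrary ergodic $\times k$- and $\times\ell$-invariant measures.

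Theorem~\ref{thm:affine} produces a rational affine relation, but it does not describe the original map. For invertible digit matrices, must a bi-Lipschitz map $\varphi$ with $\varphi_*(\mu_{\rm sc}|_E)\ll\mu'$ agree, at $\mu_{\rm sc}$-almost every point of $E$, with one of countably many rational affine maps? A related question is whether the existence of a rational affine relation can be decided from the two linear representations.

Finally, our dichotomy is specific to the line, where a porous support is totally disconnected. For regular sequences in several variables, a support can be porous and connected, as the Sierpi\'nski carpet is. We do not know the correct form of Corollary~\ref{cor:lip} in that setting.

\begin{thebibliography}{99}

\bibitem{AB} B.~Adamczewski and J.~Bell, \emph{An analogue of Cobham's theorem for fractals}, Trans. Amer. Math. Soc. \textbf{363} (2011), 4421--4442.

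\bibitem{AS} J.-P.~Allouche and J.~Shallit, \emph{The ring of $k$-regular sequences}, Theoret. Comput. Sci. \textbf{98} (1992), 163--197.

\bibitem{BC} M.~Baake and M.~Coons, \emph{A natural probability measure derived from Stern's diatomic sequence}, Acta Arith. \textbf{183} (2018), 87--99.

\bibitem{B} J.~P.~Bell, \emph{A generalization of Cobham's theorem for regular sequences}, S\'em. Lothar. Combin. \textbf{54A} (2005/07), Art. B54Ap.

\bibitem{BS} J.~Bell and D.~Smertnig, \emph{Noncommutative rational P\'olya series}, Selecta Math. (N.S.) \textbf{27} (2021), Paper No. 34.

\bibitem{BK} J.~Byszewski and J.~Konieczny, \emph{A density version of Cobham's theorem}, arXiv:1710.07261.

\bibitem{C} A.~Cobham, \emph{On the base-dependence of sets of numbers recognizable by finite automata}, Math. Systems Theory \textbf{3} (1969), 186--192.

\bibitem{CEGM} M.~Coons, J.~Evans, P.~Gohlke and N.~Ma\~nibo, \emph{Spectral theory of regular sequences: parametrisation and spectral characterisation}, arXiv:2307.15185.

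\bibitem{CEGrM} M.~Coons, J.~Evans, Z.~Groth and N.~Ma\~nibo, \emph{Ghost distributions of regular sequences are affine transformations of self-affine sets}, arXiv:2108.05007.

\bibitem{CEM} M.~Coons, J.~Evans and N.~Ma\~nibo, \emph{The spectral theory of regular sequences}, arXiv:2009.01402.

\bibitem{CP} D.~Cooper and T.~Pignataro, \emph{On the shape of Cantor sets}, J. Differential Geom. \textbf{28} (1988), 203--221.

\bibitem{FS} U.~Faigle and A.~Sch\"onhuth, \emph{Asymptotic mean stationarity of sources with finite evolution dimension}, IEEE Trans. Inform. Theory \textbf{53} (2007), 2342--2348.

\bibitem{FM} K.~J.~Falconer and D.~T.~Marsh, \emph{On the Lipschitz equivalence of Cantor sets}, Mathematika \textbf{39} (1992), 223--233.

\bibitem{FaM} B.~Farb and L.~Mosher, \emph{A rigidity theorem for the solvable Baumslag--Solitar groups}, with an appendix by D.~Cooper, Invent. Math. \textbf{131} (1998), 419--451.

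\bibitem{FK} D.-J.~Feng and A.~K\"aenm\"aki, \emph{Equilibrium states of the pressure function for products of matrices}, Discrete Contin. Dyn. Syst. \textbf{30} (2011), 699--708.

\bibitem{F} H.~Furstenberg, \emph{Ergodic fractal measures and dimension conservation}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 405--422.

\bibitem{H} M.~Hochman, \emph{Geometric rigidity of $\times m$ invariant measures}, J. Eur. Math. Soc. \textbf{14} (2012), 1539--1563.

\bibitem{HS} M.~Hochman and P.~Shmerkin, \emph{Equidistribution from fractal measures}, Invent. Math. \textbf{202} (2015), 427--479.

\bibitem{Ja} G.~Jacob, \emph{Un th\'eor\`eme de factorisation des produits d'endomorphismes de $K^N$}, J. Algebra \textbf{63} (1980), 389--412.

\bibitem{JWX} K.~Jiang, S.~Wang and L.~Xi, \emph{Lipschitz equivalence of self-similar sets with exact overlaps}, arXiv:1808.08849.

\bibitem{Jo} A.~S.~A.~Johnson, \emph{Measures on the circle invariant under multiplication by a nonlacunary subsemigroup of the integers}, Israel J. Math. \textbf{77} (1992), 211--240.

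\bibitem{K} J.~Konieczny, \emph{An asymptotic version of Cobham's theorem}, arXiv:2209.09588.

\bibitem{LM} M.~Llorente and P.~Mattila, \emph{Lipschitz equivalence of subsets of self-conformal sets}, Nonlinearity \textbf{23} (2010), 875--882.

\bibitem{R} D.~J.~Rudolph, \emph{$\times2$ and $\times3$ invariant measures and entropy}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 395--406.

\end{thebibliography}

\end{document}
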